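# Knots with a given Seifert form: a proof using only signatures of finite covers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Taehee Kim proved that every algebraically slice Seifert form with nontrivial Alexander polynomial is realized by infinitely many knots that are linearly independent in the concordance group, and whose nonzero multiples are not concordant to any knot with coprime Alexander polynomial. His proof consists of two separate arguments with $L^2$-signatures. We prove both conclusions by one short argument, using only ordinary signatures of finite covers, one prime, and connected sums of trefoils.

## 1. Introduction

Concordance is topological and locally flat. Polynomials are called coprime if they are coprime in $\mathbb Q[t^{\pm1}]$.

**Theorem.** *Let $V$ be a Seifert form of a knot with Alexander polynomial $\Delta\neq1$. There are knots $K_1,K_2,\dots$ with Seifert form $V$ such that no nontrivial integral linear combination of the $K_i$ is concordant to a knot $L$ with $\Delta_L$ coprime to $\Delta$.*

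Taking $L$ to be the unknot shows that the $K_i$ are linearly independent. Taking a combination with one term shows that no nonzero multiple of $K_i$ is concordant to a knot with coprime polynomial. For algebraically slice $V$, these two special cases are Kim's theorem [K3, Theorem 1.1].

### Previous results

Livingston [L1] used Casson–Gordon invariants to find infinitely many nonconcordant knots with Seifert form $V$, provided that some branched cover of prime-power degree is not a homology sphere. This misses, for example, the case where $\Delta$ is the square of the 30th cyclotomic polynomial. Kim [K1] removed the proviso using $L^2$-signatures, and later proved the theorem just described. Cha and Kim [CK, Appendix A.2] derive the linear independence statement from their $L^2$-theoretic work on iterated satellite operators.

The only proof of Kim's full theorem that I know of is the one in [K3].

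- For independence, it uses the amenable signature theorem [CO, Cha], a rank theorem for $(n)$-cylinders [K2], an infinite sequence of primes, and companion knots whose signature functions are tailored to those primes.
- For the coprime statement, it uses the Cochran–Orr–Teichner obstruction [COT] and the splitting theorem of [KK].
- Both halves use the Cheeger–Gromov universal bound [ChG].

### What is new

The proof below needs none of these ingredients. It also gives a stronger conclusion than [K3]: independence *modulo* knots with coprime polynomial, for arbitrary $V$ with $\Delta\ne1$.

The main point is to use $n$-fold branched covers without requiring $n$ to be a prime power. The relevant signature defects of a slice knot then need not vanish, but a count of Betti numbers shows that they stay bounded as $n\to\infty$. For a nontrivial combination of the $K_i$ they grow linearly. A second point is that the Artin–Rees lemma lets one prime, chosen in advance, serve for every $L$.

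Several ideas are borrowed. Comparing bounded with growing signatures in a tower of covers is due to Casson and Gordon [CG], who used prime-power degrees. The knots follow the recipe of [L1, K1]. Livingston [L2, §4] also proves independence by playing the positive part of a relation against the negative part, with rapidly growing companions. Choosing a representation that kills the coprime summand is the idea behind [KK]. Lemma 1 is a standard satellite formula (compare [Lit] and [CHL, Lemma 2.3]), and we include its proof.

## 2. Classical background

Put $\Lambda=\mathbb Z[t^{\pm1}]$. For a knot $K$, let $A_K$ be its Alexander module, $M_K$ its zero-surgery, and $\Sigma_n(K)$ its $n$-fold cyclic branched cover. We use the following standard facts.

**(A) Alexander modules** [R]. Write a Seifert surface for $K$, with Seifert matrix $V$, as a disc with bands. Then $A_K$ is generated by small circles linking the bands, with presentation matrix $tV-V^T$. Hence $\Delta_KA_K=0$ and $\dim_{\mathbb Q}(A_K\otimes\mathbb Q)=\deg\Delta_K$. For every $n$,
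$$H_1(\Sigma_n(K))=A_K/(t^n-1)A_K .$$
A connected sum of knots gives the direct sum of the modules and the connected sum of the branched covers. For the concordance inverse, $A_{-K}=A_K$ and $\Sigma_n(-K)=-\Sigma_n(K)$.

**(B) Slice discs.** The exterior $W$ of a slice disc for $K$ is a compact 4-manifold with the homology of a circle and with $\partial W=M_K$ [FQ, §9.3]. Let $W_\infty$ be its infinite cyclic cover. The $\Lambda$-module $H=H_1(W_\infty)$ is finitely generated. For every prime $p$, the homology $H_*(W_\infty;\mathbb F_p)$ is finite-dimensional [M, Assertion 5]. In particular, $H/pH$ is finite.

**(C) Duality.** The Blanchfield form on $A_K\otimes\mathbb Q$ is nonsingular, so a submodule on which it vanishes has at most half the dimension. Connected sums give orthogonal sums. In the situation of (B), the form vanishes on the kernel of $A_K\otimes\mathbb Q\to H\otimes\mathbb Q$. This is the classical fact that slice knots are algebraically slice; see for instance [COT, Theorem 4.4].

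**(D) Signature defects.** Let $Y$ be a closed oriented 3-manifold and let $\varphi\colon H_1(Y)\to G$ be a homomorphism to a finite abelian group. The bordism group $\Omega_3(G)=H_3(G)$ is finite, so some $r>0$ copies of $Y$ bound a compact oriented 4-manifold $X$ over which $\varphi$ extends. With $\widetilde X$ the associated $G$-cover, set
$$\delta(Y,\varphi)=\frac1r\left(\frac{\operatorname{sign}\widetilde X}{|G|}-\operatorname{sign}X\right).$$
This is well defined by Novikov additivity and the multiplicativity of signature in finite covers of closed manifolds. Both hold for topological manifolds; see [S] for the latter.

The defect is additive under disjoint union and changes sign with the orientation. Enlarging $G$ replaces $\widetilde X$ by disjoint copies of itself, so $\delta(Y,\varphi)$ depends only on $Y$ and $\ker\varphi$. In particular, $\delta(Y,0)=0$.

If $J$ is a knot and $\varphi\colon H_1(M_J)\to G$ sends the meridian to an element of prime order $p$, then
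$$\delta(M_J,\varphi)=w(J):=\frac1p\sum_{k=1}^{p-1}\sigma_J(e^{2\pi ik/p}). \tag{1}$$
Here $\sigma_J$ is the Levine–Tristram signature, with the appropriate sign convention. This is [CG, Lemma 3.1], summed over characters.

## 3. Three lemmas

Let $Y$ and $Y'$ be closed oriented 3-manifolds, each containing a copy of a compact 3-manifold $U$, the two copies being identified with opposite orientations. Put
$$Y''=(Y\smallsetminus \operatorname{int}U)\cup_{\partial U}(Y'\smallsetminus \operatorname{int}U).$$
We need two cases.

- $U$ is a ball. Then $Y''=Y\#Y'$.
- $Y'=M_J$ and $U$ is its surgery solid torus. Then $Y''$ is obtained from $Y$ by replacing a solid torus with the exterior of $J$.

Let $X$ be the union of $Y\times[0,1]$ and $Y'\times[0,1]$ along $U\times\{1\}$, so that $\partial X=Y''\sqcup-Y\sqcup-Y'$. Homomorphisms $\varphi\colon H_1(Y)\to G$ and $\varphi'\colon H_1(Y')\to G$ that agree on $H_1(U)$ define a homomorphism on $H_1(X)$. Call its restriction to $Y''$ $\varphi''$.

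**Lemma 1.** *In both cases, $\delta(Y'',\varphi'')=\delta(Y,\varphi)+\delta(Y',\varphi')$.*

*Proof.* The map $H_1(\widetilde U;\mathbb Q)\to H_1(\widetilde{Y'};\mathbb Q)$ is injective. This is clear for a ball. In the second case the core of $U$ generates $H_1(M_J)=\mathbb Z$. So each component of $\widetilde{Y'}$ contains exactly one component of $\widetilde U$, whose core projects to a nonzero multiple of that generator.

By Mayer–Vietoris, $H_2(\widetilde X;\mathbb Q)$ is therefore carried by the boundary, and $\operatorname{sign}\widetilde X=0$. The same argument gives $\operatorname{sign}X=0$. ∎

Let $p$ be a prime, $G$ a finite $\Lambda$-module of $p$-power order, and $f\colon A_K\to G$ a $\Lambda$-homomorphism. **From now on, $n$ tends to infinity through $1!,2!,3!,\dots$.** For large $n$, the element $t^n$ acts trivially on $G$. Then $f$ factors through $H_1(\Sigma_n(K))$, and we put
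$$\delta_n(K,f)=\delta(\Sigma_n(K),f).$$

**Lemma 2.**

(a) *For every $K$ and $f$, we have $\delta_n(K,f)=O(n)$.*

(b) *If $K$ is slice and $f$ factors through a $\Lambda$-homomorphism $H\to G$, with $H$ as in* (B), *then $\delta_n(K,f)=O(1)$.*

*Proof.* Write $b_2$ for the second Betti number over $\mathbb F_p$. It bounds the absolute value of the signature.

Let $\Gamma=G\rtimes\mathbb Z$. The map $f$ gives a homomorphism $\pi_1M_K\to A_K\rtimes\mathbb Z\to\Gamma$ sending the meridian $\mu$ to $(0,1)$. Suppose that $r$ copies of $M_K$ bound a compact 4-manifold $X$ over $\Gamma$. Let $X_n$ be the $n$-fold cyclic cover of $X$ determined by $\Gamma\to\mathbb Z$.

For large $n$ the subgroup $G\rtimes n\mathbb Z$ is the direct product $G\times n\mathbb Z$. Projecting to $G$ gives a homomorphism $H_1(X_n)\to G$, which kills the lifted meridian $\mu^n$ in each boundary component. Attach a 2-handle along each of these $r$ curves, framed so as to turn the $n$-fold cover of $M_K$ into $\Sigma_n(K)$. The result is a 4-manifold $X_n^+$ over $G$ whose boundary is $r$ copies of $(\Sigma_n(K),f)$.

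Since $G$ is a $p$-group, the $G$-module $\mathbb F_p[G]$ has a composition series with $|G|$ trivial factors. The associated long exact homology sequences give $b_2(\widetilde{X_n^+})\le|G|\,b_2(X_n^+)$. Hence
$$r\,|\delta_n(K,f)|\le 2b_2(X_n^+)\le 2b_2(X_n)+2r. \tag{2}$$

(a) As $G$ is finite, $\Gamma$ has the rational homology of a circle. So $\Omega_3(\Gamma)=H_3(\Gamma)$ is torsion, and a smooth $X$ exists for some $r>0$. Lifting a triangulation of $X$ gives $b_2(X_n)=O(n)$. Now apply (2).

(b) Take $X=W$ and $r=1$, with the homomorphism $\pi_1W\to H\rtimes\mathbb Z\to\Gamma$. The Wang sequence
$$H_2(W_\infty;\mathbb F_p)\to H_2(W_n;\mathbb F_p)\to H_1(W_\infty;\mathbb F_p)$$
is exact. Its outer terms do not depend on $n$, and they are finite-dimensional by (B). Now apply (2). ∎

**Lemma 3.** *Suppose that $p$ does not divide the leading coefficient of $\Delta$. Let $N$ be a finitely generated $\Lambda$-module, and let $I\subset N$ be a submodule with $\Delta I=0$ and $I\otimes\mathbb Q\ne0$. Then for some $k\ge1$, the image of $I$ in $N/p^kN$ is nonzero and is killed by $p$.*

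*Proof.* By symmetry of $\Delta$, both of its extreme coefficients are prime to $p$. So $I\otimes\mathbb Z_{(p)}$ is a nonzero finitely generated $\mathbb Z_{(p)}$-module, and therefore $pI\neq I$. By the Artin–Rees lemma, $I\cap p^kN\subset pI$ for large $k$. Thus there is a least $k\ge 1$ with $I\not\subset p^kN$. For this $k$ we have $I\subset p^{k-1}N$, so $pI\subset p^kN$. ∎

## 4. The knots

Let $K$ be a knot with a Seifert surface $F$ of genus $g$ and Seifert form $V$. Put $A=A_K$, and fix a prime $p$ that does not divide the leading coefficient of $\Delta$.

Write $F$ as a disc with $2g$ bands, and let $\eta_1,\dots,\eta_{2g}$ be small circles linking the bands. Let $K(J)$ be the result of tying a knot $J$ into every band with zero framing. Equivalently, replace a tubular neighbourhood of each $\eta_\ell$ by the exterior of $J$. This does not change the Seifert form, so (A) identifies $A_{K(J)}$ with $A$.

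Let $f\colon A\to G$ be as in §3, and suppose that $pf=0$. Each $\eta_\ell$ has $n$ lifts to $\Sigma_n(K)$, representing the classes $t^k\eta_\ell$ for $0\le k<n$. Replacing neighbourhoods of all these lifts by the exterior of $J$ yields $\Sigma_n(K(J))$. The element $f(t^k\eta_\ell)=t^kf(\eta_\ell)$ is zero if $f(\eta_\ell)=0$, and has order $p$ otherwise. So Lemma 1 and (1) give
$$\delta_n(K(J),f)=\delta_n(K,f)+n\,e(f)\,w(J), \tag{3}$$
where $e(f)$ is the number of $\ell$ with $f(\eta_\ell)\ne0$. Since the $\eta_\ell$ generate $A$, we have $1\le e(f)\le 2g$ whenever $f\neq0$.

The module $A/pA$ is finite, being finitely generated over the finite ring $\mathbb F_p[t^{\pm1}]/(\Delta)$. So the maps $f$ with $pf=0$ have only finitely many possible kernels. By (D) and Lemma 2(a), there is one constant $C$ such that every such $f$ satisfies $|\delta_n(K,f)|\le Cn$ for large $n$.

Let $T$ be the trefoil whose signature $\sigma_T(\omega)$ is $2$ for $\operatorname{Re}\omega<\frac12$ and $0$ for $\operatorname{Re}\omega>\frac12$. Then $w(T)>0$, and $w$ is additive under connected sum. We can therefore choose connected sums $J_1,J_2,\dots$ of copies of $T$ so that the numbers
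$$a_i=w(J_i)-C,\qquad b_i=2g\,w(J_i)+C$$
satisfy
$$a_1\ge1,\qquad a_{i+1}\ge b_i+1 .$$

Define $K_i=K(J_i)$. These knots have Seifert form $V$. By (3), if $f\ne0$ and $pf=0$, then
$$a_i\,n\le\delta_n(K_i,f)\le b_i\,n\qquad\text{for all large }n. \tag{4}$$

## 5. Proof of the theorem

Suppose that a nontrivial combination of the $K_i$ is concordant to a knot $L$ with $\Delta_L$ coprime to $\Delta$. Then there is a slice knot
$$S=P_1\#\cdots\#P_u\ \#\ (-Q_1)\#\cdots\#(-Q_v)\ \#\ (-L),\qquad u+v>0,$$
where each $P_j$ and each $Q_j$ is one of the $K_i$, and no index $i$ occurs among both the $P$'s and the $Q$'s.

Replacing $S$ by $-S$ if necessary, we may assume that one of the following holds.

- $u>v$. In this case, call all the $Q_j$ *discarded*.
- $u=v$, and $Q_1$ has the least index that occurs. In this case, call $Q_2,\dots,Q_v$ *discarded*.

In both cases fewer than $(u+v)/2$ summands are discarded.

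**Step 1: a homomorphism that ignores $L$ and the discarded summands.** We have $A_S=A^{u+v}\oplus A_L$. Choose a slice disc for $S$, let $H$ be as in (B), and put $d=\deg\Delta>0$. Let $N$ be the quotient of $H$ by the images of $A_L$ and of the discarded copies of $A$. Let $I$ be the image of $A^{u+v}$ in $N$.

By (C), the image of $A^{u+v}\otimes\mathbb Q$ in $H\otimes\mathbb Q$ has dimension at least $(u+v)d/2$. It meets the image of $A_L\otimes\mathbb Q$ trivially, because the intersection is killed by both $\Delta$ and $\Delta_L$. The discarded copies of $A\otimes\mathbb Q$ have total dimension less than $(u+v)d/2$. Hence $I\otimes\mathbb Q\neq0$.

Take $k$ from Lemma 3 and put $G=N/p^kN$. This is a finite $p$-group because $H/pH$ is finite. The composite
$$f\colon A_S\to H\to G$$
is nonzero, satisfies $pf=0$, and vanishes on $A_L$ and on the discarded summands. By Lemma 2(b),
$$\delta_n(S,f)=O(1). \tag{5}$$

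**Step 2: its defect is unbounded.** Write $f$ also for its restriction to each summand. By Lemma 1,
$$\delta_n(S,f)=\sum_{j=1}^u\delta_n(P_j,f)-\sum_{j=1}^v\delta_n(Q_j,f).$$
A summand on which $f$ vanishes contributes $0$, which is why $L$ does not appear. Every other summand obeys (4). Let $n$ be large.

If $f$ vanishes on every $Q_j$, then it is nonzero on some $P_j$, and so $\delta_n(S,f)\ge n$.

Otherwise $u=v$, and $Q_1$ is the only $Q_j$ on which $f$ is nonzero. Say $Q_1=K_i$, so that every $P_j$ has index greater than $i$.

- If $f$ vanishes on every $P_j$, then $\delta_n(S,f)\le-a_in\le-n$.
- If $f$ is nonzero on some $P_j$, then $\delta_n(S,f)\ge(a_{i+1}-b_i)n\ge n$.

In every case $|\delta_n(S,f)|\ge n$ for all large $n$. This contradicts (5) and proves the theorem. ∎

## References

[CG] A. Casson and C. McA. Gordon, *On slice knots in dimension three*, Proc. Sympos. Pure Math. 32, Part 2 (1978), 39–53.

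[Cha] J. C. Cha, *Amenable $L^2$-theoretic methods and knot concordance*, Int. Math. Res. Not. (2014), no. 17, 4768–4803.

[CK] J. C. Cha and T. Kim, *Iterated satellite operators on the knot concordance group*, arXiv:2402.04629.

[CO] J. C. Cha and K. Orr, *$L^2$-signatures, homology localization, and amenable groups*, Comm. Pure Appl. Math. 65 (2012), 790–832.

[ChG] J. Cheeger and M. Gromov, *Bounds on the von Neumann dimension of $L^2$-cohomology and the Gauss–Bonnet theorem for open manifolds*, J. Differential Geom. 21 (1985), 1–34.

[CHL] T. Cochran, S. Harvey and C. Leidy, *Knot concordance and higher-order Blanchfield duality*, Geom. Topol. 13 (2009), 1419–1482.

[COT] T. Cochran, K. Orr and P. Teichner, *Knot concordance, Whitney towers and $L^2$-signatures*, Ann. of Math. 157 (2003), 433–519.

[FQ] M. Freedman and F. Quinn, *Topology of 4-manifolds*, Princeton University Press, 1990.

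[KK] S.-G. Kim and T. Kim, *Polynomial splittings of metabelian von Neumann rho-invariants of knots*, Proc. Amer. Math. Soc. 136 (2008), 4079–4087.

[K1] T. Kim, *An infinite family of non-concordant knots having the same Seifert form*, Comment. Math. Helv. 80 (2005), 147–155.

[K2] T. Kim, *Amenable signatures, algebraic solutions, and filtrations of the knot concordance group*, arXiv:1606.06807.

[K3] T. Kim, *Knots having the same Seifert form and primary decomposition of knot concordance*, J. Knot Theory Ramifications 26 (2017); arXiv:1708.05962.

[Lit] R. Litherland, *Cobordism of satellite knots*, Contemp. Math. 35 (1984), 327–362.

[L1] C. Livingston, *Seifert forms and concordance*, Geom. Topol. 6 (2002), 403–408.

[L2] C. Livingston, *Rank-expanding satellite operators on the topological knot concordance group*, arXiv:2211.04272.

[M] J. Milnor, *Infinite cyclic coverings*, Conference on the Topology of Manifolds, Prindle, Weber & Schmidt, 1968, 115–133.

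[R] D. Rolfsen, *Knots and links*, Publish or Perish, 1976.

[S] J. A. Schafer, *Topological Pontrjagin classes*, Comment. Math. Helv. 45 (1970), 315–332.
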